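# A short computer-free proof that Jensen's Gröbner fan is not regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jensen found an ideal in four variables whose restricted Gröbner fan is not the normal fan of a polyhedron. His proof rests on a certificate found and verified by computer. We give a proof for the same ideal that can be checked by hand. It uses five polynomials and a ring of six plane regions whose walls lie on concurrent lines.

## 1. Introduction

**Theorem.** *Let $k$ be a field of characteristic different from $2$, for example $\mathbb Q$. The restricted Gröbner fan of the two-dimensional ideal*
$$I=\langle acd+a^2c-ab,\; ad^2-c,\; ad^4+ac\rangle\subset R=k[a,b,c,d]$$
*is not the normal fan of a polyhedron.*

**Previous work.** The Gröbner fan was introduced by Mora and Robbiano [MR]. For a homogeneous ideal it is the normal fan of a polytope [BM; S, Theorem 2.5]. Jensen [J] proved the theorem for $k=\mathbb Q$. He computed all 81 maximal cones. Linear programming then produced an obstruction, consisting of four flows on a graph of 15 cones and 20 walls. The correctness of that graph depends on Gröbner basis computations done by a 230-line Singular script. Later papers [FJT, Ma, MaR] quote the result, and I know of no other proof.

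**What is new.** The proof below needs no computer, no S-pair reductions and no flows. Every initial ideal that we compute is read off from the same five polynomials by elementary row operations over $k[b]$. The contradiction is a comparison of affine functions at two points of a plane. The argument also extends the theorem from $\mathbb Q$ to all fields of characteristic different from $2$.

I located the argument by studying Jensen's certificate. The ten cones named below are among his fifteen, and our point $v$ corresponds to one of his flow values. No result or computation of [J] is used in the proof. The use of concurrent walls resembles the classical examples of non-regular subdivisions [DRS].

**Conventions.** A term order *refines* $w\in\mathbb R^4_{\ge0}$ if a monomial of greater $w$-weight is always larger. We use the standard description of the restricted Gröbner fan [MR; FJT, §2]. It has one maximal cone for each monomial initial ideal $J$ of $I$, namely the closed four-dimensional cone
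$$\{w\in\mathbb R^4_{\ge 0} : J=\operatorname{in}_\prec(I)\text{ for some term order $\prec$ refining } w\}.$$
The monomials outside $J$ are *standard* for this cone. They form a basis of $R/I$.

## 2. Five polynomials

Changing the signs of $a,c,d$ does not change the fan. So from now on
$$I=\langle acd+a^2c-ab,\; ad^2-c,\; ad^4-ac\rangle .$$
Let $N=\langle c,ab,ad^2\rangle$, and define $\varphi:R\to k[t]$ by
$$(a,b,c,d)\mapsto(t^2,\;t^5+t^6,\;t^4,\;t).$$

**Lemma 1.** *We have $I=N\cap\ker\varphi$ and $\varphi(N)=t^4k[t]$.*

*Proof.* The generators of $I$ lie in $N\cap\ker\varphi$, and the first two show that $N=cR+I$. Modulo $I$,
$$ac\equiv ad^4\equiv cd^2,\qquad c^2\equiv acd^2\equiv cd^4,\qquad bc\equiv abd^2\equiv(acd+a^2c)d^2\equiv c(d^5+d^6).$$
Hence $N=c\,k[d]+I$. Finally, $\varphi$ maps $c\,k[d]$ bijectively onto $t^4k[t]$. ∎

In particular, $I$ defines the union of a plane and a curve, so it has dimension two. By Lemma 1, substitution shows that $I$ contains the auxiliary relations
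$$
\begin{gathered}
ad^2-c,\qquad a^2b-bc,\qquad a^2c-c^2,\qquad abd-c^2d-c^2,\qquad acd-ab+c^2,\\
cd^3-ab+c^2,\qquad c^2d^2+c^2d-bc,\qquad f_0=ac^2+c^2d-bc,
\end{gathered}\tag{1}
$$
and the five polynomials
$$
\begin{aligned}
f_1&=cd^2-ac,\\
f_2&=abc-c^2d-bcd-c^3+bc,\\
f_3&=c^3d-ab^2+c^3+bc^2,\\
f_4&=c^4+ab^2+2bc^2d-c^3-2bc^2-b^2c,\\
f_5&=c^5+ab^2c+2ab^3-c^4-4bc^3-3b^2c^2 .
\end{aligned}
$$

Let $M$ be the ideal generated by $c^4d$, $c^6$ and the first terms of the eight relations (1). Every monomial in $N\setminus M$ is a power of $b$ times one of
$$c,\ c^2,\ c^3,\ cd,\ ab,\ ac;\qquad cd^2,\ c^2d,\ c^3d,\ c^4,\ c^5 .$$
Let $V$ be the free $k[b]$-module on these eleven monomials, and let $W$ be the submodule spanned by the first six.

**Lemma 2.** *The polynomials $f_1,\dots,f_5$ form a $k[b]$-basis of $V\cap I$.*

*Suppose that $M\subset\operatorname{in}_\prec(I)$, and that some $k[b]$-basis of $V\cap I$ has leading monomials which remain distinct on setting $b=1$. Then these five monomials, together with $M$, generate $\operatorname{in}_\prec(I)$.*

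*Proof.* The $f_i$ successively eliminate the last five of the eleven monomials, so $V=W\oplus\bigoplus_{i=1}^5 k[b]f_i$. The module $\varphi(W)=\varphi(V)$ contains $t^4,\dots,t^9$ (note that $t^7=\varphi(ab-c^2)$). These six powers form a $k[b]$-basis of $t^4k[t]$. Since $W$ is also free of rank six, $\varphi$ is injective on $W$. This proves the first claim.

Now let $m$ be a monomial in $\operatorname{in}_\prec(I)\setminus M$, with normal form $r$. Since $m-r\in I\subset N$, all monomials of $m-r$ lie in $N\setminus M$. So $m-r\in V\cap I$. In a $k[b]$-combination of the given basis, the leading terms of the summands cannot cancel. Hence $m$ is a multiple of one of the five leading monomials. ∎

This absence of cancellation is the familiar property of weak Popov forms [MS].

## 3. Six regions in a plane

We identify $(x,y)$ with the weight $(x,0,1,y)$, and work in the polygon
$$\Delta:\qquad 2<x<6,\qquad y>1,\qquad -1<x-y<3 .$$
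Take any term order refining a point of $\Delta$. Below, dots stand for terms $b^jc^i$ with $i$ smaller than the exponent of the displayed pure power of $c$. Such terms never lead.

First, $M\subset\operatorname{in}_\prec(I)$. Indeed, the first term leads in each of the first seven relations (1), in $f_3$, and in
$$f_0+f_2=ac^2+abc-bcd-c^3,$$
$$2(c-2b)f_5+bf_4-2b^2f_0=2c^6+(1-8b)ab^3+\cdots .$$

Next, put
$$
\begin{aligned}
g&=f_4+2bf_2=c^4+2ab^2c-2b^2cd+ab^2+\cdots,\\
h&=2f_5-g=2c^5+4ab^3+2b^2cd-ab^2+\cdots .
\end{aligned}
$$
The following table defines six open regions of $\Delta$. In each row, the three polynomials together with $f_1,f_3$ form a basis of $V\cap I$. The listed leading monomials follow directly from the inequalities, since $a,b,c,d$ have weights $x,0,1,y$.

| Region | Inequalities | Polynomials and leading monomials | Edge shared with the next region |
|---|---|---|---|
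| $F$ | $x>y+2,\ \ 4<x<5$ | $f_2: abc,\quad f_4: ab^2,\quad h: c^5$ | $(4,1)$ to $(4,2)$ |
| $A$ | $y+1<x<4,\ \ y<2$ | $f_2: abc,\quad f_4: c^4,\quad f_5: c^5$ | $(2,1)$ to $(3,2)$ |
| $B$ | $x<y+1,\ \ x<3,\ \ y<3$ | $f_2: c^2d,\quad g: c^4,\quad f_5: c^5$ | $(2,3)$ to $(3,3)$ |
| $C$ | $x<y,\ \ x<4,\ \ y>3$ | $f_2: c^2d,\quad g: b^2cd,\quad f_5: c^5$ | $(4,4)$ to $(4,5)$ |
| $D$ | $4<x<y+1,\ \ y>4$ | $f_2: c^2d,\quad h: b^2cd,\quad f_5: ab^2c$ | $(5,4)$ to $(6,5)$ |
| $E$ | $y+1<x<y+2,\ \ x>5$ | $f_2: abc,\quad f_4: bc^2d,\quad h: ab^3$ | |

```
y=5               +           +
                / |   D     / |
              /   |       /   |
y=4         /  C  +-----+  E  +
          /     /       |   /
        /     /         | /
y=3   +-----+     v     u
      |     |         / |
      |  B  |       /   |
y=2   |     +-----+  F  +
      |   /       |   /
      | /    A    | /
y=1   +-----------+
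     x=2    3     4     5     6
```

If $x<2y$, then $cd^2$ leads $f_1$ and $c^3d$ leads $f_3$, so Lemma 2 applies in every row.

Only $A$ and $F$ meet the half-plane $x\ge 2y$. For $x>2y$, the leading monomial of $f_1$ is $ac$, and we replace $f_2$ by
$$f_2+bf_1=bcd^2-c^2d-bcd-c^3+bc.$$
Its leading monomial is $bcd^2$, so Lemma 2 applies again.

Thus each of $B,C,D,E$ lies in a single maximal cone. So does each of the halves $A^\pm,F^\pm$, where the sign is that of $x-2y$. We denote these cones by the same symbols. The table shows two things:

* The five shared edges lie on lines through $v=(4,3)$. They belong to the pairs $(F^+,A^+)$, $(A^-,B)$, $(B,C)$, $(C,D)$ and $(D,E)$.
* The cones $E$ and $F^-$ both contain $u=(5,3)$.

## 4. Proof of the theorem

Suppose that the fan is the normal fan of a polyhedron. Each maximal cone $X$ is then the normal cone at a vertex $p_X$. So for all maximal cones $X,Y$ and all $w\in X$,
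$$\langle p_X-p_Y,w\rangle\ge0,\quad\text{with equality if and only if } w\in Y. \tag{2}$$
Let $s_X$ be the first coordinate of $p_X$. We prove the following lemma in Section 5.

**Lemma 3.** *(i) $s_E<s_{F^-}$. (ii) $s_{A^+}-s_{A^-}=s_{F^+}-s_{F^-}$.*

Consider the affine functions $\ell_X(x,y)=\langle p_X,(x,0,1,y)\rangle$. The coefficient of $x$ in $\ell_X$ is $s_X$. By (2), if two cones share a segment of our plane, then their functions agree on the whole line through it.

In particular, $\ell_{A^+}-\ell_{A^-}$ and $\ell_{F^+}-\ell_{F^-}$ are multiples of $x-2y$. By (ii), they are equal. The first shared edge gives $\ell_{F^+}(v)=\ell_{A^+}(v)$, and therefore $\ell_{F^-}(v)=\ell_{A^-}(v)$. The other four edges continue this chain:
$$\ell_{F^-}(v)=\ell_{A^-}(v)=\ell_B(v)=\ell_C(v)=\ell_D(v)=\ell_E(v).$$
We also have $\ell_{F^-}(u)=\ell_E(u)$. Since $u-v=(1,0)$, subtracting gives $s_{F^-}=s_E$. This contradicts (i). ∎

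## 5. Proof of Lemma 3

The idea is that $s_X$ can change across a wall only if the standard monomials divisible by $a$ change. This lets us compare distant cones without computing those in between.

For $i=3,4$, let $\Omega_i$ be the set of weights $w\ge0$ for which

* the first term is strictly heaviest in each relation (1) and in $f_2$, and
* $ab^2$ is strictly heaviest in $f_i$.

Both sets are convex and open in $\mathbb R^4_{\ge0}$. Both contain the point $(4,1,1,2)$ of the hyperplane $w_a=2w_d$. Hence each of the two sets
$$\Omega^\pm=\{w\in\Omega_3\cup\Omega_4:\ \pm(w_a-2w_d)>0\}$$
is connected. The region $F$ lies in $\Omega_4$, so $F^\pm$ meets $\Omega^\pm$.

**Claim.** *If a maximal cone $X$ meets $\Omega^\pm$, then $s_X=s_{F^\pm}$.*

*Proof.* Fix the sign. We first determine the monomials divisible by $a$ that are standard for $X$. Those outside $N$ are all standard. Those in $N$, other than $ab$ and $ac$, are multiples of the leading monomials
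$$ad^2,\ a^2b,\ ab^2,\ abc,\ abd,\ a^2c,\ ac^2,\ acd,$$
so they are not standard.

The images under $\varphi$ of the standard monomials in $N$ span $t^4k[t]$. Among the monomials of $N$ not divisible by $ad^2$, only $ab,acd,cd^3$ have images involving $t^7$. The last two are leading terms in (1), so $ab$ is standard. Likewise, only $ac$ and $cd^2$ have images involving $t^6$. So one of them is standard, and by $f_1$ only the lighter one is. Thus all cones meeting $\Omega^\pm$ have the same standard monomials divisible by $a$.

Let $X,Y$ be two such cones with a common facet. Choose a positive $w$ in the facet that lies on no rational linear hyperplane other than the span of the facet. For either cone, the standard monomials of $w$-weight at most $r$ form a basis of the image in $R/I$ of the polynomials of weight at most $r$. So $X$ and $Y$ have equally many standard monomials of each weight.

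Since $X\neq Y$, there are therefore two monomials of equal weight, one standard only for $X$ and the other only for $Y$. Neither is divisible by $a$. The difference of their exponent vectors is thus a normal vector of the facet with first coordinate $0$. By (2), $p_X-p_Y$ is a multiple of this vector, so $s_X=s_Y$.

A generic path in $\Omega^\pm$ passes from cone to cone through facets. The claim follows. ∎

*Proof of (i).* The weight $w=(\tfrac{11}2,0,1,4)$ lies in $E$, and $w'=w+(1,0,0,0)$ lies in $\Omega_4\cap\Omega^-$. By Lemma 2 and the table, $ab^2$ is standard for $E$, so $w'\notin E$. Let $X$ be a maximal cone containing $w'$. By (2),
$$\langle p_X-p_E,w\rangle\le0<\langle p_X-p_E,w'\rangle .$$
Hence $s_E<s_X$, and $s_X=s_{F^-}$ by the claim. ∎

*Proof of (ii).* Consider $w_0=(4,5,4,2)$. The first term is strictly heaviest in each relation (1), and in $f_2$, $f_2+bf_1$, $f_4$ and $f_5$. The two terms of $f_1$ tie. In $f_3$, the terms $c^3d$ and $ab^2$ tie for the greatest weight. The two ties define hyperplanes with normals
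$$n=(1,0,0,-2),\qquad n'=(1,2,-3,-1).$$
They cut a small ball around $w_0$ into four open quadrants.

In each quadrant $M\subset\operatorname{in}_\prec(I)$, because $c^4d$ and $c^6$ are multiples of the leading monomial $c^4$ of $f_4$. Lemma 2 applies to $f_1,\dots,f_5$, with $f_2$ replaced by $f_2+bf_1$ when $w_a>2w_d$. So each quadrant lies in a single maximal cone.

In the two quadrants where $c^3d$ leads $f_3$, the leading monomials are those found in Section 3 for $A^\pm$. The cones there are therefore $A^\pm$. The other two quadrants lie in $\Omega^\pm$, and we call their cones $G^\pm$. Now
$$(p_{A^+}-p_{A^-})-(p_{G^+}-p_{G^-})=(p_{A^+}-p_{G^+})-(p_{A^-}-p_{G^-}).$$
By (2), the left side is a multiple of $n$ and the right side is a multiple of $n'$. So both vanish. Taking first coordinates and using the claim, we get
$$s_{A^+}-s_{A^-}=s_{G^+}-s_{G^-}=s_{F^+}-s_{F^-}.$$
This completes the proof of Lemma 3, and of the theorem. ∎
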